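# Discounted Bandits and Routing with Sequence-Dependent Switching Delays

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the discounted multi-armed bandit problem in which moving between arms takes an amount of time that depends on both arms. Index policies can be arbitrarily bad in this model, and to our knowledge no polynomial-time policy with a constant guarantee was known. We give a deterministic $2.78$-approximation for symmetric delays and a constant-factor approximation for asymmetric delays. Both guarantees are relative to the optimal adaptive policy and allow each arm to be a Markov decision process. Some constant loss is unavoidable unless P = NP. Our policy follows a fixed route and never returns to an arm, and we prove that the best such policy earns at least half of the optimum. We also improve the approximation ratio for the underlying deterministic problem, Discounted-Reward TSP, from $5.19$ to $2.55$. This ratio holds for every nonincreasing discount function, and hence for orienteering with an arbitrary random deadline.

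**Key words:** Multi-armed bandits, Switching delays, Discounted-reward TSP, Approximation algorithms

## 1. Introduction

Many operations divide a single resource among projects whose value becomes clear only through work. A drilling rig learns about a field by drilling it, a survey vehicle learns about a site by sampling it, and a pilot plant learns about a product by making it. The discounted multi-armed bandit is the standard model of such decisions, and the Gittins index solves it when the resource can switch instantly. In each of these examples, however, switching takes time, and that time depends on both the project being left and the project being started.

In this paper, we study bandits with such delays. Each arm occupies a site. A single server either plays the arm at its current site or travels to another site, and it seeks to maximize its expected discounted reward.

Delays couple the arms in two ways. First, a trip may be worthwhile only because it brings the server close to many arms, none of which justifies the trip alone. Second, travel and play use the same clock, so the random time spent at one arm changes the value of the remaining route. Even when each arm pays a known reward once, the problem is a difficult routing problem. We ask whether one can nevertheless compute, in polynomial time, a policy that earns a constant fraction of the optimum.

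### 1.1. Our Results and Technical Ideas

We answer this question affirmatively. We begin with three limits. The natural index policy has no constant guarantee, and no approximation scheme exists unless P = NP. If delays are replaced by monetary switching costs, it is NP-hard even to decide whether the optimum is positive.

We then reduce the bandit problem to deterministic routing. We charge for play at a price $\theta$ and summarize each arm by its optimal surplus. The value of the remaining routing problem, with surpluses as prizes, gives a potential that bounds every adaptive policy. Conversely, any route of value at least $\theta$ has a suffix along which the server earns at least $\theta$. Balancing the price shows that fixed routes lose at most a factor of two.

For the routing problem, we allow an *arbitrary discount function*. We group time into epochs across which the discount factor falls sharply. Counting a prize in several epochs then causes little error, so the walks in each epoch can be planned separately. This turns an $\alpha$-approximation for orienteering into a $(1/(1-e^{-1/\alpha})+\varepsilon)$-approximation.

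These two steps give a ratio of $3.55$ for bandits. To reach $2.78$, we use a trade-off within the potential. A route with long detours leaves little time for play, while a route with short detours can be approximated more accurately. Table 1 collects the results.

**Table 1.** Polynomial-time approximation ratios.

| Problem | Earlier | Symmetric $d$ | Asymmetric $d$ | Result |
|---|---|---|---|---|
| Bandits with switching delays | No constant known | $2.78$ | $O(1)$ | Thm. 3 |
| Discounted-Reward TSP, exponential discount | $5.19$ (symmetric) | $2.55$ | $O(1)$ | Thm. 2 |
| Discounted-Reward TSP, general discount | $O(\sqrt{\log n/\log\log n})$ | $2.55$ | $O(1)$ | Thm. 2 |

### 1.2. Related Work

Without delays, an index policy is optimal (Gittins and Jones 1974). Banks and Sundaram (1994) show that this fails under switching costs, and Asawa and Teneketzis (1996) partially characterize optimal policies under switching costs and delays. The closest approximation result is due to Guha and Munagala (2009, 2013). They obtain a ratio of $4+\varepsilon$ for undiscounted finite-horizon Bayesian bandits with separate budgets for plays and travel. We share their idea of pricing plays with a balanced multiplier and routing on the resulting surpluses. In our model, travel discounts all later rewards, and the arms need not have martingale rewards. Policies that never return to an arm are also studied by Farias and Madan (2011).

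Blum et al. (2007) introduce Discounted-Reward TSP and give a $(6.75+\varepsilon)$-approximation. Farbstein and Levin (2018) raise the guaranteed fraction to $0.1929-\varepsilon$, a ratio of about $5.19$. General discount functions reduce to Deadline TSP, for which Friggstad and Swamy (2021) give a constant ratio in time $n^{O(\log(n\max d))}$. Zhao and Xiao (2026) give a polynomial-time ratio of $O(\sqrt{\log n/\log\log n})$ for that problem.

Our proofs use several established ideas. The surplus of an arm comes from the retirement formulation of Whittle (1980), and the balanced price parallels threshold proofs of the prophet inequality (Samuel-Cahn 1984). Potentials defined by a residual offline optimum appear in Vera et al. (2021) and Sun and Lin (2026). Scaling prizes by their distance from the depot and comparing a path with its suffixes are due to Blum et al. (2007). We express detours through the regret distances of Friggstad and Swamy (2014).

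Section 4.2 uses shifting (Hochbaum and Maass 1985), the shortcutting of subpaths with large excess (Bansal et al. 2004), and continuous greedy with an approximate oracle (Calinescu et al. 2011). Sitters (2014) gives a related reduction to constantly many segments for minimum latency.

## 2. Model and Benchmarks

Let $V$ be a set of $n$ sites containing a depot $r$. Traveling from $u$ to $v$ takes $d(u,v)\in\mathbb Z_{\ge0}$ time units. We assume $d(v,v)=0$ and the triangle inequality, which holds whenever the server may pass through a site without playing. We assume symmetry only where stated, and write $d_v=d(r,v)$.

**Bandits with switching delays.** The arm at site $v$ is an explicitly given finite Markov decision process. Playing it in state $\sigma$ with action $a$ pays $R_v(\sigma,a)\ge0$ immediately, takes $\tau>0$ time units, and causes a random state transition. Arms evolve independently and remain frozen while not played.

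The server starts at $r$ at time zero and observes all states. At each decision, it plays the arm at its site, travels, or waits. A reward at time $t$ is multiplied by $e^{-\lambda t}$, where $\lambda>0$, and we set $\gamma=e^{-\lambda\tau}$. Our benchmark $\mathrm{OPT}$ is the supremum of the expected discounted reward over all adaptive policies. A $\rho$-approximation earns at least $\mathrm{OPT}/\rho$.

**Discounted-Reward TSP.** Each site has a prize $\pi_v\ge0$, and we can evaluate a nonincreasing function $\varphi:\mathbb Z_{\ge0}\to[0,1]$. A walk from $r$ earns $\pi_v\varphi(t_v)$ at every site $v$ it visits, where $t_v$ is the time of the first visit. Let $\mathrm{OPT}_\varphi$ be the maximum total reward. The classical problem has $\varphi(t)=e^{-\lambda t}$. Taking $\varphi(t)=\mathbb P(L\ge t)$ gives the expected prize collected by a random deadline $L$.

The *weight* of a walk is the total weight of its distinct sites. The *excess* of an $s$–$t$ walk is its length minus $d(s,t)$. We use two known subroutines.

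**Assumption 1 (Routing subroutines).** *For constants $\alpha,\eta\ge1$, the following deterministic polynomial-time algorithms are available for $d$.*

*(a) Orienteering. Given $s,t$, nonnegative weights, and a budget $B\ge d(s,t)$, return an $s$–$t$ walk of length at most $B$ whose weight is at least $1/\alpha$ times the maximum.*

*(b) Minimum excess. Given $s,t$, polynomially bounded nonnegative integer weights, and an attainable quota $k$, return an $s$–$t$ walk of weight at least $k$ whose excess is at most $\eta$ times the minimum.*

For symmetric $d$ and any fixed $\varepsilon>0$, part (a) holds with $\alpha=2+\varepsilon$ (Chekuri et al. 2012), and part (b) holds with $\eta=2+\varepsilon$ (Blum et al. 2007). Weights reduce to unit weights by the usual rounding and copying of sites. For asymmetric $d$, both parts hold with absolute constants (Zhao and Xiao 2026, Theorem 1). We state our bounds in terms of $\alpha$ and $\eta$, so any better subroutine improves them. As is customary, we treat evaluations of exponentials as exact.

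## 3. Performance Limits under Switching Delays

This section shows what can and cannot be expected of an efficient policy. Its proofs are in Appendix A.

### 3.1. Limitations of Index Policies

A natural policy includes the delay in the Gittins index. Consider traveling to $v$ and playing it at least once, up to a stopping time. Let $G$ be the discounted reward and $T$ the total duration. The *delay-adjusted index* of $v$ is the supremum of $\mathbb E[G]/(1-\mathbb E[e^{-\lambda T}])$, and the policy always pursues an arm of largest index.

**Proposition 1 (Failure of the delay-adjusted index).** *For every $\varepsilon>0$, there is an instance with symmetric delays on which this policy earns less than $\varepsilon\,\mathrm{OPT}$.*

The index charges an entire trip to one arm, and so it overlooks a distant cluster of arms that could share the trip.

### 3.2. Hardness under Delays and under Costs

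**Proposition 2 (No approximation scheme).** *For some $\varepsilon>0$, it is NP-hard to approximate $\mathrm{OPT}$ within a factor $1+\varepsilon$, even with symmetric delays and deterministic arms.*

**Proposition 3 (Switching costs).** *Suppose instead that a move from $u$ to $v$ is instantaneous and incurs a cost $d(u,v)$, which is discounted like the rewards. It is then NP-hard to decide whether the optimal value is zero or positive, even for symmetric $d$.*

Thus costs permit no finite approximation ratio, and under delays a constant ratio is the best possible form of guarantee.

## 4. Algorithms under Switching Delays

### 4.1. The Route-and-Threshold Framework

Every policy needs time $d_v$ to reach $v$. We absorb this unavoidable discount into the rewards and measure only the additional delay. Define
$$\widetilde R_v(\sigma,a)=e^{-\lambda d_v}R_v(\sigma,a),\qquad c(u,v)=\lambda\bigl(d_u+d(u,v)-d_v\bigr).$$
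The function $c$ is nonnegative and satisfies the triangle inequality, and $c(r,v)=0$.

A *route* is a nonempty sequence $P=(v_1,\dots,v_m)$ of distinct sites. Its *regrets* are $x_1=0$ and $x_{i+1}=x_i+c(v_i,v_{i+1})$. A server that goes from $r$ directly to $v_1$ and then follows $P$ without playing reaches $v_i$ at time $d_{v_i}+x_i/\lambda$. We call $x(P)=x_m$ the total regret. For weights $w\ge0$, the *value* of $P$ is
$$U(P;w)=\sum_{i=1}^m e^{-x_i}w_{v_i}.$$
Maximizing $U(P;w)$ is therefore classical Discounted-Reward TSP with prizes $e^{\lambda d_v}w_v$.

Each suffix $(v_i,\dots,v_m)$ is itself a route. With $c_i=c(v_i,v_{i+1})$ and $c_m=0$, the suffix values $U_i$ satisfy
$$U_i=w_{v_i}+e^{-c_i}U_{i+1},\qquad U_{m+1}=0.\tag{1}$$

**Surpluses.** Fix a price $\theta\ge0$ and charge $(1-\gamma)\theta$ for every play. The *surplus* of arm $v$ is the value of playing it alone under this charge, with the option to stop:
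$$s^\theta_v(\sigma)=\max\Bigl\{0,\ \max_a\bigl[\widetilde R_v(\sigma,a)-(1-\gamma)\theta+\gamma\,\mathbb E[s^\theta_v(\sigma')\mid\sigma,a]\bigr]\Bigr\}.\tag{2}$$
Linear programming yields these values and an optimal stationary rule, which we call the *$\theta$-rule*. For an ordinary bandit arm, the rule plays while the Gittins index, in reward per play, exceeds $(1-\gamma)\theta e^{\lambda d_v}$.

Write $s^\theta=(s^\theta_v)_{v\in V}$ for the surpluses at the initial states. The total discounted charge lies in $[0,\theta]$, so each $s^\theta_v$ is nonincreasing and $1$-Lipschitz in $\theta$.

**Lemma 1 (Routing bound).** *For every $\theta\ge0$,*
$$\mathrm{OPT}\le\max_P\bigl\{U(P;s^\theta)+\theta e^{-x(P)}\bigr\}.$$

The first term accounts for the surplus of the arms reached. The second refunds the charge on the time that remains after travel. The proof evaluates the same expression from the server's current site and the arms' current states, and shows that its expected decrease pays for every action.

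A *route policy* travels along a fixed route and applies the $\theta$-rule at each site before moving on.

**Lemma 2 (Suffix implementation).** *Suppose $U(P;s^\theta)\ge\theta$. Let $P'$ be the shortest nonempty suffix of $P$ with $U(P';s^\theta)\ge\theta$. The route policy on $P'$ earns at least $\theta$ in expectation.*

Every later suffix is worth less than $\theta$. The charge for playing an arm therefore covers the loss caused by postponing the rest of the route. Both lemmas are proved in Appendix B.1.

**Theorem 1 (Value of fixed routes).** *For symmetric or asymmetric delays, some route policy earns at least $\mathrm{OPT}/2$.*

*Proof of Theorem 1.* The function $W(\theta)=\max_PU(P;s^\theta)$ is nonnegative, continuous, and nonincreasing, so $W(\theta)=\theta$ for some $\theta\ge0$. At this price, Lemma 1 gives $\mathrm{OPT}\le2\theta$, and Lemma 2 gives a route policy that earns at least $\theta$. ∎

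### 4.2. Routing under General Discounting

We next compute good routes. Fix an integer $q\ge2$, and let $\delta=1/q$, $h=\lceil\log_{1+\delta}q\rceil$, and $H=n\max\{1,\max d\}$. Put $M=\max_v\pi_v\varphi(d_v)$, so that $M\le\mathrm{OPT}_\varphi\le nM$. We may assume $M>0$.

**Levels and epochs.** For each integer $j\ge0$, level $j$ has *factor* $f_j=(1+\delta)^{-j}$. Let $J$ consist of the levels satisfying
$$\frac{\delta\,\varphi(d_v)}{n(1+\delta)}\le f_j\le\varphi(d_v)\quad\text{for some }v\in V.$$
Then $|J|=O(nq\log(nq))$. For $j\in J$, let $D_j$ be the largest integer $t\le H$ with $\varphi(t)\ge f_j$, found by binary search.

Given a shift $b\in\{0,\dots,q-1\}$, discard every level $j$ with $\lfloor j/h\rfloor\equiv b\pmod q$. An *epoch* is a maximal run of consecutive undiscarded levels. It contains fewer than $qh$ levels. Since $h$ discarded levels separate successive epochs,
$$f_{j'}\le\delta f_j\quad\text{whenever $j'$ lies in a later epoch than $j$.}\tag{3}$$

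**Plans.** A *leg* is a tuple $(s,t,B,j)$ with $s,t\in V$, $j\in J$, and
$$B-d(s,t)\in\mathcal E:=\{a2^k:\ a,k\in\mathbb Z,\ 0\le a\le2q,\ 0\le k\le\log_2H\}.$$
A sequence of legs has *scheduled times* $C_i=C_{i-1}+d(t_{i-1},s_i)+B_i$, where $C_0=0$ and $t_0=r$. It is *feasible* if $C_i\le D_{j_i}$ for every $i$.

A *plan* for an epoch is a sequence of at most $q^2h$ legs whose levels lie in that epoch. For fixed $q$, the number of plans is polynomial in the input size. A *filling* of a plan chooses, for each leg $i$, an $s_i$–$t_i$ walk $Q_i$ of length at most $B_i$. Its *score* is
$$\sum_v\pi_v\max\{f_{j_i}:v\in Q_i\},$$
where the maximum of the empty set is zero.

**Lemma 3 (Near-optimal plans).** *For some shift, there are at most $n$ plans, from distinct epochs in increasing order, whose concatenation is feasible and which have fillings of total score at least $(1-\delta)^4\,\mathrm{OPT}_\varphi$.*

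**Lemma 4 (Filling a plan).** *Let $\kappa_q=1-(1+1/(\alpha q))^{-q}$. For any plan, we can compute in polynomial time a filling whose score is at least $\kappa_q$ times the maximum.*

Fillings for different epochs may claim the same prize. By (3), these repeated claims decrease geometrically, so the algorithm can ignore them.

**Algorithm 1 (Routing by epochs).**

1. For each shift, fill every plan of every epoch that meets $J$, using Lemma 4.
2. Round each score down to a multiple of $\delta M/n$.
3. By dynamic programming, choose at most one plan per epoch so that their concatenation, in epoch order, is feasible and has maximum rounded score.
4. Join the chosen walks by direct travel. Return the best walk over all shifts.

**Theorem 2 (Guarantee under general discounting).** *Under Assumption 1(a), for every fixed $\varepsilon>0$ there is a $q$ for which Algorithm 1 is a deterministic polynomial-time approximation for Discounted-Reward TSP with ratio*
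$$\frac1{1-e^{-1/\alpha}}+\varepsilon,$$
*for every nonincreasing $\varphi$. In particular, the problem has a $2.55$-approximation for symmetric $d$.*

The numerical value follows from $1/(1-e^{-1/2})=2.5414\ldots$. Appendix B.2 contains the proofs.

### 4.3. A 2.78-Approximation for Bandits

The refund $\theta e^{-x(P)}$ in Lemma 1 is large only when $P$ has small regret. We handle such routes with the minimum-excess subroutine.

**Lemma 5 (Routes with small regret).** *Under Assumption 1(b), given weights $w\ge0$ and a fixed $\delta>0$, we can compute in polynomial time a route of value $A\ge\max_vw_v$ such that every route $P$ satisfies*
$$U(P;w)\le(1+\delta)\bigl[1+\eta\bigl(1-e^{-x(P)}\bigr)\bigr]A.$$

The main observation is that a route of total weight $p$ and total regret $y$ has a suffix of value at least $p/(1+y)$. Appendix B.3 applies this observation to the walks returned by the subroutine. Lemma 5 alone already gives a $(3+\varepsilon)$-approximation for classical symmetric Discounted-Reward TSP.

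Let $S=\max_vs^0_v$. If $S=0$, then Lemma 1 gives $\mathrm{OPT}=0$, so assume $S>0$.

**Algorithm 2 (Route-and-threshold policy).**

1. For $k=0,1,\dots$, set $\theta_k=(S/2)(1+\delta)^k$ and compute $s^{\theta_k}$.
2. Run Algorithm 1 and the algorithm of Lemma 5 for the objective $U(\cdot\,;s^{\theta_k})$. Let $P_k$ be the better route.
3. Stop at the first $k$ with $U(P_k;s^{\theta_k})<\theta_k$.
4. Return the route policy that Lemma 2 constructs from $P_{k-1}$ and $\theta_{k-1}$.

**Theorem 3 (Guarantee for bandits with switching delays).** *Under Assumption 1, for every fixed $\varepsilon>0$ and suitable parameters, Algorithm 2 is a deterministic polynomial-time approximation with ratio*
$$1+\frac1\eta+\frac{1-1/\eta}{1-e^{-1/\alpha}}+\varepsilon.$$
*In particular, there is a $2.78$-approximation for symmetric delays and a constant-factor approximation for asymmetric delays.*

*Proof of Theorem 3.* By the Lipschitz property, some arm has surplus at least $S-\theta_0=\theta_0$ at price $\theta_0$. Hence the algorithm does not stop at $k=0$. Every route has value at most $nS$, so it stops after $O(\log(2n)/\delta)$ iterations. Let $\theta=\theta_k$ be the final price. By Lemma 2, the returned policy earns at least $\theta/(1+\delta)$.

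Let $P$ attain the maximum in Lemma 1 at price $\theta$. Write $U=U(P;s^\theta)$ and $z=e^{-x(P)}$, and let $\beta$ be the ratio of Algorithm 1. Both routes computed at this price have value below $\theta$. Therefore
$$U\le\beta\theta\qquad\text{and}\qquad U\le(1+\delta)(1+\eta-\eta z)\theta.$$
Combine these inequalities with weights $1-1/\eta$ and $1/\eta$, and add $\theta z$. The resulting coefficient of $z$ is $-\delta\theta\le0$, so
$$\mathrm{OPT}\le U+\theta z\le\Bigl[\Bigl(1-\frac1\eta\Bigr)\beta+(1+\delta)\Bigl(1+\frac1\eta\Bigr)\Bigr]\theta.$$
Theorem 2 and a sufficiently small $\delta$ give the stated ratio. As $\alpha,\eta\to2$ and $\varepsilon\to0$, it tends to
$$\frac32+\frac1{2(1-e^{-1/2})}=2.7707\ldots<2.78.\qquad∎$$

## 5. Conclusion

Discounted bandits with sequence-dependent delays admit a constant-factor approximation, but no approximation scheme unless P = NP. A fixed route with one stopping rule per arm suffices for the guarantee. The associated routing problem admits a $2.55$-approximation in symmetric metrics under any common discount function.

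We do not determine the best constants. In particular, we do not know whether the factor two in Theorem 1 is tight, or whether Discounted-Reward TSP can be approximated as well as orienteering. Site-dependent discount rates would need a different argument, since inequality (3) relies on all prizes decaying together.

## References

Asawa M, Teneketzis D (1996) Multi-armed bandits with switching penalties. *IEEE Trans. Automatic Control* 41(3).

Banks JS, Sundaram RK (1994) Switching costs and the Gittins index. *Econometrica* 62(3).

Bansal N, Blum A, Chawla S, Meyerson A (2004) Approximation algorithms for deadline-TSP and vehicle routing with time-windows. *STOC*.

Blum A, Chawla S, Karger DR, Lane T, Meyerson A, Minkoff M (2007) Approximation algorithms for orienteering and discounted-reward TSP. *SIAM J. Comput.* 37(2).

Calinescu G, Chekuri C, Pál M, Vondrák J (2011) Maximizing a monotone submodular function subject to a matroid constraint. *SIAM J. Comput.* 40(6).

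Chekuri C, Korula N, Pál M (2012) Improved algorithms for orienteering and related problems. *ACM Trans. Algorithms* 8(3).

Farbstein B, Levin A (2018) Discounted reward TSP. *Algorithmica* 80(2).

Farias VF, Madan R (2011) The irrevocable multiarmed bandit problem. *Oper. Res.* 59(2).

Feigenbaum J, Papadimitriou CH, Shenker S (2001) Sharing the cost of multicast transmissions. *J. Comput. System Sci.* 63(1).

Friggstad Z, Swamy C (2014) Approximation algorithms for regret-bounded vehicle routing and applications to distance-constrained vehicle routing. *STOC*.

Friggstad Z, Swamy C (2021) Constant-factor approximation to deadline TSP and related problems in (almost) quasi-polytime. *ICALP*.

Gittins JC, Jones DM (1974) A dynamic allocation index for the sequential design of experiments. *Progress in Statistics*.

Guha S, Munagala K (2009) Multi-armed bandits with metric switching costs. *ICALP*.

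Guha S, Munagala K (2013) Approximation algorithms for Bayesian multi-armed bandit problems. arXiv:1306.3525.

Hochbaum DS, Maass W (1985) Approximation schemes for covering and packing problems in image processing and VLSI. *J. ACM* 32(1).

Karger D, Motwani R, Ramkumar GDS (1997) On approximating the longest path in a graph. *Algorithmica* 18(1).

Papadimitriou CH, Yannakakis M (1993) The traveling salesman problem with distances one and two. *Math. Oper. Res.* 18(1).

Samuel-Cahn E (1984) Comparison of threshold stop rules and maximum for independent nonnegative random variables. *Ann. Probab.* 12(4).

Sitters R (2014) Polynomial time approximation schemes for the traveling repairman and other minimum latency problems. *SODA*.

Sun S, Lin Y (2026) Online stochastic allocation with increasing returns. arXiv preprint.

Vera A, Banerjee S, Gurvich I (2021) Online allocation and pricing: Constant regret via Bellman inequalities. *Oper. Res.* 69(3).

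Whittle P (1980) Multi-armed bandits and the Gittins index. *J. Roy. Statist. Soc. B* 42(2).

Zhao J, Xiao M (2026) Directed $k$-tour, $k$-stroll, and orienteering: Constant-factor approximations and the effect of time windows. arXiv:2612.20885.

## Appendix A. Supporting Material for Section 3

Throughout this appendix, $\tau=1$. A *one-shot* arm pays a fixed reward on its first play and nothing afterward.

*Proof of Proposition 1.* Let $\lambda=1/N$. The depot arm pays $1-\gamma$ on every play, so its index at the depot is $1$. Place $N$ one-shot arms of reward $1$ at distance $N$ from the depot and at distance zero from each other. Each has index at most $e^{-1}/(1-e^{-1})<1$. The index policy therefore stays at the depot and earns $1$. Playing the distant arms in succession earns at least $Ne^{-2}$. Taking $N>e^2/\varepsilon$ proves the claim. ∎

*Proof of Proposition 2.* We use the gap hardness of TSP with distances one and two (Papadimitriou and Yannakakis 1993, with the PCP theorem; see Karger et al. 1997). For some $\varepsilon_0>0$, it is NP-hard to distinguish $N$-vertex graphs with a Hamiltonian path from those in which every vertex ordering has at least $\varepsilon_0N$ consecutive nonadjacent pairs.

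Put a one-shot arm of reward $1$ at each vertex. Adjacent vertices have distance $1$, and other pairs have distance $2$. Add a depot with no reward at distance $1$ from every vertex, and set $\lambda=1/N$. A Hamiltonian path earns $Z=\sum_{i=1}^Ne^{-(2i-1)/N}\le N$.

In the other case, order the arms by their first play, placing unplayed arms last. The $i$th arm is first played no earlier than time $2i-1$. Each of the last $\lfloor\varepsilon_0N/2\rfloor$ arms is delayed by at least a further $\varepsilon_0N/2$. Hence every policy earns at most
$$Z-\lfloor\varepsilon_0N/2\rfloor\,e^{-2}\bigl(1-e^{-\varepsilon_0/2}\bigr)=(1-\Omega(1))Z.\qquad∎$$

*Proof of Proposition 3.* We use an entry fee, as in the net-worth hardness result of Feigenbaum et al. (2001). Given an $N$-vertex graph, put a one-shot arm of reward $8$ at each vertex. Moving costs $2$ between adjacent vertices and $4$ between other pairs. The depot has no reward and has distance $6N+1$ from every vertex. Set $\lambda=1/(16N^2)$. Staying at the depot earns zero.

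Following a Hamiltonian path costs at most $6N+1+2(N-1)=8N-1$ and earns at least $8Ne^{-\lambda N}\ge8N-1/2$. The optimum is then positive.

Suppose there is no Hamiltonian path. Collecting $k$ rewards, where $1\le k<N$, costs at least $6N+2k-1>8k$ before discounting. Collecting all $N$ costs at least $8N+1$. Thus every partial sum of the undiscounted cash flows is nonpositive. Summation by parts against the nonincreasing discount factors shows that the discounted total is nonpositive. ∎

## Appendix B. Supporting Material for Section 4

### B.1. Supporting Material for Section 4.1

*Proof of Lemma 1.* For a site $u$ and a vector $\boldsymbol\sigma$ of arm states, define
$$\Phi(u,\boldsymbol\sigma)=\max_{P=(v_1,\dots,v_m):\ v_1=u}\Bigl\{\sum_{i=1}^me^{-x_i}s^\theta_{v_i}(\sigma_{v_i})+\theta e^{-x_m}\Bigr\}.$$
At a decision made at time $t$ and site $u$, let $Z=e^{-\lambda(t-d_u)}\Phi(u,\boldsymbol\sigma)$. We show that the discounted reward of any action plus the expected next value of $Z$ is at most $Z$. This is immediate for waiting.

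*Playing.* Write $\Phi(u,\boldsymbol\sigma)=s^\theta_u(\sigma_u)+\Psi$. Because the sites of a route are distinct, $\Psi$ does not depend on $\sigma_u$. The one-site route shows that $\Psi\ge\theta$. For any action $a$, equation (2) gives
$$\widetilde R_u(\sigma_u,a)+\gamma\,\mathbb E[\Phi(u,\boldsymbol\sigma')]\le s^\theta_u(\sigma_u)+(1-\gamma)\theta+\gamma\Psi\le\Phi(u,\boldsymbol\sigma).$$
Multiplying by $e^{-\lambda(t-d_u)}$ gives the required inequality.

*Traveling.* After a move to $v\ne u$, the new value of $Z$ is $e^{-\lambda(t-d_u)}e^{-c(u,v)}\Phi(v,\boldsymbol\sigma)$. Take a route attaining $\Phi(v,\boldsymbol\sigma)$, prepend $u$, and delete any later occurrence of $u$. Site $u$ now has regret zero. Since $c$ is nonnegative and satisfies the triangle inequality, every other regret and the total regret increase by at most $c(u,v)$. All surpluses are nonnegative, so
$$\Phi(u,\boldsymbol\sigma)\ge e^{-c(u,v)}\Phi(v,\boldsymbol\sigma).$$

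Since $Z\ge0$, summing these inequalities bounds the expected reward of any finite number of decisions by the initial value $\Phi(r,\boldsymbol\sigma^0)$. Monotone convergence extends the bound to the whole policy. Finally, $\Phi(r,\boldsymbol\sigma^0)$ is at most the maximum in the lemma. ∎

*Proof of Lemma 2.* Let $N_i\in\{0,1,\dots,\infty\}$ be the number of plays that the $\theta$-rule makes at $v_i$, and set $g_i=\mathbb E[\gamma^{N_i}]\in[0,1]$. The rule pays an expected discounted charge of $\theta(1-g_i)$. Its expected discounted $\widetilde R$-reward is therefore $s^\theta_{v_i}+\theta(1-g_i)$.

Let $G_i$ be the expected reward of the route policy on $(v_i,\dots,v_m)$, started from the depot, and set $G_{m+1}=0$. The arms are independent, and $e^{-\lambda(d_{v_i}+d(v_i,v_{i+1}))}=e^{-c_i}e^{-\lambda d_{v_{i+1}}}$. Hence
$$G_i=s^\theta_{v_i}+\theta(1-g_i)+g_ie^{-c_i}G_{i+1}.$$
Subtracting (1), with $w=s^\theta$, gives
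$$G_i-U_i=(1-g_i)\bigl(\theta-e^{-c_i}U_{i+1}\bigr)+g_ie^{-c_i}\bigl(G_{i+1}-U_{i+1}\bigr).$$
Let $P'$ start at index $\ell$. By its minimality, $U_{i+1}\le\theta$ for every $i\ge\ell$. Backward induction yields $G_\ell\ge U_\ell\ge\theta$. ∎

### B.2. Supporting Material for Section 4.2

*Proof of Lemma 3.* By shortcutting, we may take an optimal walk without repeated sites. Its visit times satisfy $t_v\le H$.

First ignore every site with $\pi_v\varphi(t_v)<\delta\,\mathrm{OPT}_\varphi/n$. This loses at most $\delta\,\mathrm{OPT}_\varphi$. Each remaining site satisfies $\varphi(t_v)\ge(\delta/n)\varphi(d_v)$, because $\pi_v\varphi(d_v)\le\mathrm{OPT}_\varphi$. Assign it the smallest level $j$ with $f_j\le\varphi(t_v)$. Then
$$f_j\ge\frac{\varphi(t_v)}{1+\delta}\ge(1-\delta)\varphi(t_v),\qquad j\in J,\qquad t_v\le D_j.$$
Levels are nondecreasing along the walk. Each level is discarded by exactly one of the $q$ shifts, so some shift discards at most a $\delta$ fraction of the remaining reward. Fix this shift and shortcut the walk to the retained sites.

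Consider one nonempty level $j$. Its retained sites $u_1,\dots,u_m$ are consecutive. Let $\Pi$ be their total prize. Put $i_0=1$ and $i_q=m$, and for $0<k<q$ let $i_k$ be the first index at which the cumulative prize reaches $k\Pi/q$. These indices define $q$ subpaths, some of which may be single sites. The prize strictly inside each subpath is at most $\Pi/q$. Let $E$ be the largest of their excesses.

*Case 1: $E<q$.* All the excesses already belong to $\mathcal E$. Use each subpath as a leg, with its length as the budget.

*Case 2: $E\ge q$.* Replace one subpath of excess $E$ by direct travel. Let $g$ be the largest power of two not exceeding $E/q$, and round every other excess up to a multiple of $g$. Since $E<2qg$, the rounded excesses belong to $\mathcal E$. Rounding adds at most $qg\le E$ time units, which the shortcut has saved.

In either case, we obtain $q$ legs of level $j$. Their total budget is at most the length of the path from $u_1$ to $u_m$, and their walks collect prize at least $(1-\delta)\Pi$. By induction over the levels, the last of these legs is scheduled to finish by $t_{u_m}\le D_j$. The whole sequence is therefore feasible.

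Grouping the legs by epoch gives at most $n$ plans, each with at most $q^2h$ legs. We have lost a factor of at most $1-\delta$ at each of four steps: ignoring small rewards, rounding the discount factors, shifting, and shortcutting. ∎

*Proof of Lemma 4.* Write $\phi_i=f_{j_i}$ for the factor of leg $i$. Let $(Q_i^*)$ be an optimal filling, with score $F^*$.

We build a list of walks for each leg. Declare each list entry *active* independently with probability $1/q$. Let $Y_v$ be the largest factor of an active entry containing $v$, or zero if there is none, and set $F=\sum_v\pi_v\mathbb E[Y_v]$. If $k_{iv}$ entries in list $i$ contain $v$, then for $z>0$,
$$\mathbb P(Y_v<z)=\prod_{i:\ \phi_i\ge z}(1-1/q)^{k_{iv}}.\tag{4}$$
Thus all the expectations below can be computed in polynomial time.

Start with empty lists and perform $q$ rounds. In each round, process the legs in turn. For leg $i$, call the orienteering subroutine with weights
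$$w_{iv}=\pi_v\,\mathbb E[(\phi_i-Y_v)^+]$$
and append the returned walk $Q$ to list $i$. This increases $F$ by exactly $\frac1q\sum_{v\in Q}w_{iv}$, which is at least $\frac1{\alpha q}\sum_{v\in Q^*_i}w_{iv}$.

Let $F_k$ be the value after round $k$. The weights only decrease as entries are added. Evaluating them at the end of the round therefore gives
$$F_k-F_{k-1}\ge\frac1{\alpha q}\sum_i\sum_{v\in Q_i^*}\pi_v\,\mathbb E[(\phi_i-Y_v)^+]\ge\frac{F^*-F_k}{\alpha q}.$$
For the last inequality, keep for each $v$ only a leg of largest factor among those with $v\in Q_i^*$. It follows that $F^*-F_k\le(F^*-F_{k-1})/(1+1/(\alpha q))$, and hence $F_q\ge\kappa_qF^*$.

Now choose exactly one of the $q$ entries in each list, uniformly and independently. The probability that no chosen walk of factor at least $z$ contains $v$ is $\prod_{i:\phi_i\ge z}(1-k_{iv}/q)$. By Bernoulli's inequality, this is at most (4). Integrating over $z$ shows that the expected score is at least $F_q$. There are at most $q^{q^2h}$ possible choices, a constant, and we return the best. ∎

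*Proof of Theorem 2.* We first compare scores with actual rewards. Take a feasible concatenation of filled plans from distinct epochs, and let $\Sigma$ be its total score. The resulting walk finishes each leg by its scheduled time. A site on a leg of level $j$ is therefore first visited by time $D_j$ and earns at least $\pi_vf_j$.

By (3), the successive positive contributions of a site to the plans' scores decrease by a factor of at least $1/\delta$. Their sum is thus at most $1/(1-\delta)$ times the first contribution. Consequently,
$$\text{reward of the walk}\ \ge\ (1-\delta)\Sigma.\tag{5}$$
In particular, $\Sigma\le2nM$, so the total rounded score takes $O(n^2q)$ possible values.

We next implement Step 3. Process the at most $|J|$ relevant epochs in order. For each final site and each total rounded score, store a feasible concatenation with the earliest scheduled finishing time. At the next epoch, either skip the epoch or append one of its plans and check its deadlines. An earlier finishing time permits every extension that a later one does, so this dynamic program is exact. It runs in polynomial time for fixed $q$.

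For the shift and plans of Lemma 3, the fillings from Lemma 4 have total score at least $\kappa_q(1-\delta)^4\,\mathrm{OPT}_\varphi$. Rounding at most $n$ scores loses at most $\delta M\le\delta\,\mathrm{OPT}_\varphi$. By (5), the algorithm earns at least
$$(1-\delta)\bigl[\kappa_q(1-\delta)^4-\delta\bigr]\,\mathrm{OPT}_\varphi.$$
The coefficient tends to $1-e^{-1/\alpha}$ as $q\to\infty$. ∎

### B.3. Supporting Material for Section 4.3

*Proof of Lemma 5.* We may assume $w\ne0$. Let $\mu=\delta\max_vw_v/n$, and use the integer weights $\lfloor w_v/\mu\rfloor$. Call the minimum-excess subroutine from $r$ to every endpoint, with every attainable integer quota. This takes $O(n^3/\delta)$ calls.

Convert each returned walk into a route by keeping the first visit to each site. The sum of $c$ along a walk from $r$ equals $\lambda$ times its excess, and deleting repeated sites does not increase this sum. Among all suffixes of these routes and all one-site routes, return one of largest value $A$. Clearly $A\ge\max_vw_v$.

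For any of the converted routes $Q=(v_1,\dots,v_m)$, summing (1) gives
$$\sum_{i=1}^mw_{v_i}=U_1+\sum_{i=1}^{m-1}\bigl(1-e^{-c_i}\bigr)U_{i+1}\le\bigl(1+x(Q)\bigr)A.\tag{6}$$

Now let $P'$ be any route, with total weight $p$. The walk from $r$ along $P'$ has excess $x(P')/\lambda$. Consider the call whose endpoint is the last site of $P'$ and whose quota is the integer weight of $P'$. It yields a route $Q$ with $x(Q)\le\eta\,x(P')$ and total weight at least $p-n\mu\ge p-\delta A$. By (6),
$$p\le(1+\delta)\bigl(1+\eta\,x(P')\bigr)A.\tag{7}$$

Finally, fix a route $P$, and let $p(y)$ be the total weight of its sites with regret at most $y$. These sites form a prefix of total regret at most $\min\{y,x(P)\}$. Applying (7) to this prefix gives
$$U(P;w)=\int_0^\infty e^{-y}p(y)\,dy\le(1+\delta)A\int_0^\infty e^{-y}\bigl(1+\eta\min\{y,x(P)\}\bigr)\,dy.$$
The last integral equals $1+\eta(1-e^{-x(P)})$, which proves the lemma. ∎
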